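\documentclass{article}
\usepackage{latexsym,amsfonts,amsmath}

\title{\bf An Algebraicity Criterion for Tame Groups of Odd Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{con}{Conjecture}
\newcommand{\zs}{^{\circ}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\proof}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\step}[2]{\medskip\noindent{\bf (#1)} {\it #2}\par\nopagebreak}

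\begin{document}
\maketitle

\begin{abstract}
We show that a simple tame group of finite Morley rank and odd type is algebraic if and only if it admits an elementary abelian 2-group of definable automorphisms which centralises no nontrivial 2-torus. There is no inductive hypothesis and no restriction on the Pr\"ufer 2-rank or the characteristic. It follows that a simple tame group is algebraic as soon as it has the 2-fusion of a simple complex algebraic group of type $A_1$, $B_n$, $C_n$, $D_n$, $G_2$, $F_4$, $E_7$ or $E_8$.
\end{abstract}

\section{Introduction}

According to the Cherlin--Zil'ber conjecture, the infinite simple groups of finite Morley rank are the simple algebraic groups over algebraically closed fields. Borovik \cite{Bo} proposed to attack it first in the absence of two pathologies. A {\it bad group} is a connected nonsolvable group whose proper definable connected subgroups are nilpotent. A {\it bad field} is a field with a proper infinite definable multiplicative subgroup. A group of finite Morley rank, possibly with extra structure, is {\it tame} if it has no bad section and interprets no bad field. The aim of that programme is still open.

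\begin{con}\label{tame}
Every infinite simple tame group is algebraic.
\end{con}

By \cite{ABC,BBC} only groups of {\it odd type} remain. Their Sylow 2-subgroups are finite extensions of a nontrivial {\it 2-torus} $\mathbb Z(2^\infty)^r$, and $r$ is the {\it Pr\"ufer 2-rank}. Most work on them concerns $K^*$-groups, in which all proper infinite simple definable sections are assumed to be algebraic. Altseimer \cite{Al} proved that in a simple $K^*$-group with $r\geq2$ and without bad fields, the connected component of a strongly embedded subgroup is solvable. She deduced results on generation and on the cores of centralisers of involutions. This line of work led to the theorem that simple $K^*$-groups with $r\geq 3$ are algebraic, tame or not \cite{BB,BBN,BCJ,Bu}.

Less is known for $r\leq2$. The analysis of minimal simple groups in \cite{CJ,DJ} leaves a configuration with the Sylow 2-subgroup of $\PSL_2$, even in the tame case; it is the subject of the $A_1$-conjecture of \cite{DW}. Under inductive hypotheses, Burdges and Cherlin \cite{BC3} identify ${\rm PSp}_4$, and also ${\rm G}_2$ up to a configuration in characteristic 3. See \cite{Ch2} for a survey. As long as small cases are open, $K^*$-results do not apply to a group with unknown sections. We prove the following result, which assumes nothing about the sections beyond tameness.

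\begin{theorem}\label{main}
For a simple tame group $G$ of odd type the following are equivalent.
\begin{itemize}
\item[(i)] $G$ is an algebraic group over an algebraically closed field.
\item[(ii)] Some finite elementary abelian 2-group of definable automorphisms of $G$ has finite centraliser in $G$.
\item[(iii)] Some finite elementary abelian 2-group of definable automorphisms of $G$ centralises no nontrivial 2-torus of $G$.
\end{itemize}
\end{theorem}

For groups of inner automorphisms, condition (iii) depends only on a Sylow 2-subgroup and its fusion. Thus for most Lie types the 2-fusion alone forces a tame group to be algebraic (Corollary \ref{fusion}). In particular, the two configurations mentioned above do not occur in tame groups. We do not prove Conjecture \ref{tame} in full. For instance, our methods do not exclude a simple tame group without four-subgroups and without outer automorphisms.

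The proof starts by removing the $K^*$-hypothesis from the questions of \cite{Al}: tame groups containing a four-group have no strongly embedded subgroup, and four-groups generate (Sections \ref{sec:se} and \ref{sec:gen}). This reduces Theorem \ref{main} to identification problems in Lie rank one and two. For types $A_1$ and $A_2$ we construct a linear representation from the generic geometry of involutions. For types $B_2$ and $G_2$ we construct a Borel subgroup.

\section{Involutions and tori}

From now on, groups are tame and have no infinite elementary abelian 2-subgroup. Subgroups and actions are definable, except for tori and Sylow subgroups. We work in a saturated structure, and a generic element is generic over the parameters in use. We write $d(X)$ for the definable hull of $X$, and $O(Y)$ for the largest connected normal subgroup of $Y$ without involutions. If $T$ is a 2-torus, $\Omega(T)$ is the subgroup generated by its involutions. Our general reference is \cite{BN}. A {\it Carter subgroup} is a connected nilpotent subgroup of finite index in its normaliser.

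\begin{fact}\label{ftame}
Let $Y$ be a connected group.
\begin{itemize}
\item[(i)] If $Y$ has no involutions, then it is nilpotent \cite{Bo}.
\item[(ii)] The Carter subgroups of $Y$ are conjugate \cite{Fr}. They are the centralisers of the maximal 2-tori, since these are Carter subgroups by (i).
\item[(iii)] If $Y$ is simple and acts nontrivially on a finite-dimensional vector space over a definable field, then $Y$ is algebraic. (By \cite{Po2,Mu} it would otherwise have abelian Borel subgroups, hence a bad section.)
\end{itemize}
\end{fact}

\begin{fact}\label{ftori}
Let $Y$ be a connected group and $T$ a maximal 2-torus of $Y$.
\begin{itemize}
\item[(i)] In any group, Sylow 2-subgroups are conjugate, and 2-subgroups of a given finite order fall into finitely many classes. Hence a finite 2-group $P$ acting on $Y$ normalises a conjugate of $T$, and $C\zs_Y(P)$ covers $C\zs_{Y/N}(P)$ for each $P$-invariant $N\lhd Y$.
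\item[(ii)] Centralisers of 2-tori in $Y$ are connected \cite{AlBu}. The Weyl group $N(T)/C(T)$ is finite and controls fusion in $T$.
\item[(iii)] If $Y$ has no nontrivial unipotent $p$-subgroup, then each $p$-element lies in a $p$-torus and centralises a conjugate of $T$. For generic $y\in Y$ the group $d(y)$ contains a conjugate of $T$ \cite{BC1,Ch1}.
\item[(iv)] If $Y\neq1$, every element of $Y$ has infinite centraliser \cite{BBC}. An involutive automorphism with finite centraliser inverts $Y$.
\item[(v)] Let $i,j$ be involutions of any group. Either $d(ij)$ contains an involution, which then commutes with $i$ and $j$, or an involution of $d(ij)i$ conjugates $i$ to $j$. If $i\in Y$ and $d(ii^y)$ has no involution for generic $y$, then $C_Y(i)$ is connected \cite{BBC}.
\end{itemize}
\end{fact}

The last statement holds because $y\mapsto y(i^yi)^{1/2}$ is a generically defined map onto $C_Y(i)$ which commutes with left multiplication by $C_Y(i)$. By (ii) and (iii), a 2-element of $Y$ that centralises a 2-torus $S$ lies in a 2-torus together with $S$. We also use the Frattini argument $C(t)=C\zs(t)N_{C(t)}(T)$ for $t\in T$.

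By a {\it $K$-group} we mean a connected group whose nonabelian definable composition factors are algebraic. A group $Y$ is {\it reductive} if $O(Y)=1$ and $Y$ is a central product of quasisimple algebraic groups and a connected abelian group.

\begin{fact}[\cite{Bo,AC}]\label{fred}
If $Y$ is a $K$-group, then $Y/O(Y)$ is reductive. In a reductive group, the centraliser of a 2-torus and the connected centraliser of a finite 2-group of automorphisms are reductive.
\end{fact}

The second statement uses the absence of bad fields, and the fact that definable automorphisms of finite order of simple algebraic groups are algebraic.

If $A$ acts on $Y$, an {\it $A$-signalizer} is a connected $A$-invariant subgroup without involutions. The next argument is the usual one for unipotent subgroups of minimal simple groups, due to Jaligot.

\begin{lemma}\label{uniq}
Suppose that for each $A$-signalizer $D\neq1$ of $Y$, all $A$-signalizers of $N\zs(D)$ lie in $O(N\zs(D))$. Then each such $D$ lies in a unique maximal $A$-signalizer, and $N\zs(D)$ normalises it.
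\end{lemma}

\proof Suppose distinct maximal signalizers $Q,Q'$ have $D=(Q\cap Q')\zs\neq1$, with $D$ of maximal rank. Signalizers are nilpotent, so a maximal one containing $O(N\zs(D))$ meets both $Q$ and $Q'$ in larger rank. This is impossible. Now let $1\neq D\leq Q$, and put $D_0=D$ and $D_{k+1}=O(N\zs(D_k))$. The groups $D_k$ increase up to $Q$, and their normalisers increase. \done

\begin{lemma}\label{core}
Let $L$ be a connected subgroup of some group.
\begin{itemize}
\item[(i)] A subgroup containing a generic subset of a class $x^L$ contains $x^L$.
\item[(ii)] If $Q$ commutes with $Q^l$ for generic $l\in L$, then $\la Q^L\ra$ is abelian.
\end{itemize}
\end{lemma}

\proof The intersection of the $L$-conjugates of a subgroup is a finite intersection. In (i) it therefore contains one conjugate of $x$, hence all. For (ii) apply the same argument to $C(Q)$. \done

\section{Strongly embedded subgroups}\label{sec:se}

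A proper subgroup $M$ of $Y$ is {\it strongly embedded} if it has involutions but $M\cap M^y$ has none for $y\notin M$. Equivalently, $Y$ has involutions and each of them fixes exactly one point of $Y/M$.

\begin{proposition}\label{se}
A connected group with a strongly embedded subgroup contains no four-group.
\end{proposition}

\proof Let $Y$ be a counterexample of minimal rank. We may assume that it is faithful on $X=Y/M$. For distinct $a,b\in X$ let $I_a$ be the set of involutions fixing $a$, and let $K_{ab}$ be the stabiliser of $a$ and $b$. The group $K_{ab}$ has no involutions, and commuting involutions have the same fixed point.

If $i\in I_a$ and $j\in I_b$, then $d(ij)$ has no involution. So some involution conjugates $i$ to $j$ and swaps $a$ and $b$. Hence all involutions are conjugate and $K_{ab}$ is transitive on $I_a$; this does not use connectedness. By Fact \ref{ftori}(v), $C(i)$ is connected. We also have:
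\begin{quote}
$(*)$ If $y^2\neq1$ and $i\in I_a$ centralises $y$, then every involution $j$ inverting $y$ lies in $I_a$.
\end{quote}
Indeed, $i$ and $j$ would otherwise be conjugate in the normaliser of $\{y,y^{-1}\}$.

\step{a}{All the groups $K_{ab}$ are finite.}
Choose $Q=K_{ab}\zs$ of maximal rank and suppose $Q\neq1$. Then $N=N(Q)$ is proper. Let $F$ be the fixed set of $Q$. Any two points of $F$ have connected stabiliser $Q$, so $N$ contains the involutions swapping them. Thus $N$ is transitive on $F$. By Fact \ref{ftame}, $N\zs>Q$, so $N\zs$ fixes no point of $F$.

We claim that $N_a$ has an involution. Suppose not. If $N_a\zs>Q$, then $a$ is the only fixed point of $N_a\zs$, so this group is a Carter subgroup of $N\zs$. By Fact \ref{ftame} it equals $N\zs$, which is false. So $N_a\zs=Q$, and the orbit $N\zs a$ has the rank of $N\zs/Q$. The involutions moving $a$ inside this orbit therefore cover a generic subset of a coset of $N\zs/Q$. Hence one of them, $w$, inverts $N\zs/Q$, and this group is abelian and 2-divisible. Write $wa=h^2a$ with $h\in N\zs$. Then $w$ fixes $ha\in F$, which proves the claim.

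Since $K_{ab}\leq N$, we get $I_a\subseteq N$, so $N_a$ contains a four-group $V$. The stabiliser of $a$ is strongly embedded in $N\zs V$. So the involutions of $V$ are conjugate in $N\zs V$, which forces $V\leq N\zs$. Then $N\zs$ is a smaller counterexample.

\step{b}{The contradiction.}
Now $I_a$ is finite, so $C(i)=Y_a\zs$ for all $i\in I_a$, and these involutions commute. Let $a,b$ be independent generic points. As $|I_a|>1$, there are distinct involutions $w,w'$ swapping them. Put $k=ww'\in K_{ab}$, so that $k^2\neq1$.

Suppose $k$ has infinitely many fixed points. As $M/M\zs$ is finite, there are two of them, $e\neq e'$, and an element $g$ with $ge=e'$ and $gkg^{-1}k^{-1}\in Y_{e'}\zs$. The coset $gY_e\zs$ contains an involution $u$. Then $k^uk^{-1}$ lies in $K_{ee'}$, centralises $I_{e'}$ and is inverted by $u$. By $(*)$ it is trivial, so $u$ centralises $k$. By $(*)$ again, $w$ and $w'$ have the same fixed point. So they commute, contrary to $k^2\neq1$.

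Hence $a$ and $b$ are algebraic over $k$, and the type of $k$ has rank at least $2\rk X$. The set of involutions has rank $\rk X$, so $w$ and $w'$ are algebraic over $k$. Then $C\zs(k)$ centralises both, and fixes their two distinct fixed points. By (a) it is trivial, contrary to Fact \ref{ftori}(iv). \done

\section{Generation by centralisers of involutions}\label{sec:gen}

We need a variant of Thompson's order formula.

\begin{lemma}\label{thompson}
Let $Y$ be connected of index 2 in $Y\la x\ra$, and let $V=\la z,x\ra$ be a four-group. Assume that $z$ is the only involution of $C_Y(V)$. Then either $z^{C\zs(xz)C\zs(x)}$ is generic in $z^Y$, or a generic $z'\in z^Y$ commutes with an element of $z^{C(x)}\setminus\{z'\}$.
\end{lemma}

\proof A Sylow 2-subgroup of $C_Y(x)$ containing $z$ has $z$ in its centre, and so has no other involution. Thus the involutions of $C(x)$ are conjugate in $C(x)$ to elements of $V$. The same holds for $xz$. Put $\rho=\rk C(x)+\rk C(xz)-2\rk C(V)$.

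For $z'\in z^Y$ choose an involution $y_0\in d(xz')$. If the second alternative fails, a generic $z'$ lies in $z^{C(x)}$ or commutes with an element of $(xz)^{C(x)}$. So $\rk z^Y\leq\rho$.

The pairs $(y,z')=((xz)^c,z^{dc})$ with $c\in C\zs(x)$ and $d\in C\zs(xz)$ form a set of rank $\rho$. For such a pair $y_0$ commutes with $x$ and $y$, so $y_0\in\la x,y\ra$. Hence $y$ is one of $y_0$, $xy_0$, $xz'$. So the elements $z'$ that occur form a set of rank $\rho$. \done

The next result is due to Borovik \cite{Bo} for $K$-groups; see \cite{BC2} for another inductive version.

\begin{proposition}\label{gen}
If a four-group $V$ acts on a connected group $Y$, then $Y=\la C\zs_Y(v)\mid 1\neq v\in V\ra$.
\end{proposition}

\proof Write $\Gamma=\Gamma_V$ for the right-hand side, and take a counterexample with $Y$ of minimal rank. If $Y$ is abelian, it is 2-divisible and the identity $2a=(a+a^u)+(a+a^v)-(a^u+a^v)$ gives the result. By Fact \ref{ftori}(i), $Y$ has no proper infinite $V$-invariant normal subgroup. We factor out the finite centre and regard $YV$ as a subgroup of ${\rm Aut}(Y)$. As $Y$ is not nilpotent, it has involutions.

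By minimality, a proper connected subgroup normalised by a four-group $V'$ lies in $\Gamma_{V'}$. So $\Gamma_{V'}=\Gamma$ whenever $V'$ commutes with $V$, and we may then replace $V$ by $V'$. Since $V$ normalises a maximal 2-torus $T$, we may assume $V=\la z,x\ra$ with $z\in T$.

\step{a}{We may assume that $V\leq Y$.}
Otherwise $x\notin Y$ and $z$ is the only involution of $C_Y(V)$. Then $|\Omega(T)|\leq4$. So the stabiliser of $z$ in the Weyl group is a 2-group, and so is $C_Y(z)/C\zs(z)$.

Let $z_0\neq z$ be an involution of $C_Y(z)$, and put $c=xz_0$. An involution of $d(c)$ commutes with $V$ and with $z_0$, so it is $z$. Each nontrivial 2-element of $d(c^2)\leq Y$ therefore lies in a 2-torus containing $z$. Hence $xx^{z_0}=c^2\in C\zs(z)\leq\Gamma$. So $V^{z_0}$ normalises $\Gamma$, which gives $\Gamma=\Gamma^{z_0}$.

Thus all involutions of $C_Y(z)$ normalise $\Gamma$. There are only finitely many $C(x)$-conjugates of $\Gamma$. In both cases of Lemma \ref{thompson}, one of them is normalised by a generic subset of $z^Y$. By Lemma \ref{core} it is normal in $\la z^Y\ra=Y$, a contradiction.

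\step{b}{$M=N_Y(\Gamma)$ is strongly embedded.}
As before we take $V=\la z,x\ra$ normalising $T$, with $z\in T$.

Suppose $T$ has Pr\"ufer rank 1. Then $x$ inverts $T$, and $T\la x\ra$ is a Sylow 2-subgroup. It lies in $\Gamma$, since involutions lie in 2-tori. So all involutions of $M$ are conjugate to $z$ in $M$. As $C(z)=C\zs(z)\la x\ra\leq M$, we are done.

Suppose the Pr\"ufer rank is at least 2. If $x$ centralises a four-subgroup of $T$, replace $V$ by it. If not, $x$ does not invert $T$, so it centralises a subtorus containing $z$, and $V$ lies in a 2-torus. We may thus assume $V\leq T$. Then $\Gamma=\la C\zs(t)\mid 1\neq t\in\Omega(T)\ra$. It follows that each involution $j$ lies in exactly one conjugate $\Gamma_j$ of $\Gamma$.

Let $j\in M\setminus\Gamma$ be an involution. We may assume that it normalises $T$. Centralisers of nontrivial subtori of $T$ are connected and lie in $\Gamma$, so $j$ inverts $T$. Then $\Omega(T)$ centralises $j$, and normalises a maximal 2-torus of $\Gamma_j$. By the same argument all its involutions invert that torus, which is absurd. So all involutions of $M$ lie in $\Gamma$, and (b) follows.

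\medskip
This contradicts Proposition \ref{se}. \done

\section{A minimal counterexample}

We shall prove the following form of Theorem \ref{main}.

\begin{theorem}\label{ind}
Let a finite elementary abelian 2-group $E$ act on a connected group $G$. If $C\zs_G(E)$ has no involutions, then $G$ is a $K$-group.
\end{theorem}

Until the end of Section \ref{sec:proof}, $G$ is a counterexample of minimal rank. The hypothesis passes to connected $E$-invariant subgroups and quotients. If $E$ permutes the factors of a direct product, it passes to one factor and its stabiliser. So we may assume that $G$ is simple, that $GE\leq{\rm Aut}(G)$, and that $E$ is maximal elementary abelian in $GE$. All proper connected $E$-invariant subgroups are $K$-groups. Let $r\geq1$ be the Pr\"ufer 2-rank of $G$.

\begin{proposition}\label{dich}
After changing $E$ if necessary, one of the following holds.
\begin{itemize}
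\item[(I)] $r=1$, and $G$ contains a four-group with finite centraliser.
\item[(II)] $r\geq2$, $E$ normalises a maximal 2-torus $T$, $|E\cap T|\geq4$, and $C(S)$ is reductive for every subtorus $S$ of corank one in $T$.
\end{itemize}
\end{proposition}

\proof The group $E$ normalises a maximal 2-torus $T$, so it contains an involution $z\in T$. Hence $|E|\geq4$.

\step{a}{No nontrivial $E$-signalizer is centralised by a four-subgroup of $E$.}
Let $N<G$ be connected and $E$-invariant, and let $\bar N=N/O(N)$. The connected centraliser of $E$ in $\bar N$ is reductive without involutions, hence trivial. So the connected centraliser of a hyperplane of $E$ is abelian and reductive, and contains no nontrivial signalizer. By Proposition \ref{gen}, a signalizer is generated by its connected centralisers of hyperplanes. Thus all $E$-signalizers of $N$ lie in $O(N)$, and Lemma \ref{uniq} applies.

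Suppose a four-group $V\leq E$ centralises a signalizer $D\neq1$. Let $Q$ be the maximal signalizer containing $D$. For $1\neq v\in V$ we have $D\leq O(C\zs(v))$, so $C\zs(v)$ normalises $Q$. By Proposition \ref{gen}, $Q\lhd G$, a contradiction.

In particular $C\zs(E)=1$, and if $|E|\geq8$ there are no nontrivial $E$-signalizers.

\step{b}{If $|E|=4$, then (I) holds.}
Write $E=\la z,x\ra$. Then $x$ inverts $T$, so $\Omega(T)\leq E$ and $r=1$. Suppose $x\notin G$. Then $G$ has no four-subgroup. For otherwise $x$ would normalise a Sylow 2-subgroup $T\la w\ra$ and centralise an involution in $Tw$.

The group $C\zs(x)\neq1$ is a signalizer, since a nontrivial $E$-invariant 2-torus in it would contain $z$. Let $Q$ be a maximal signalizer containing it. By Fact \ref{ftame}(ii), $N\zs(Q)>Q$, so $N\zs(Q)$ contains a nontrivial $E$-invariant 2-torus. An element of order 4 in this torus conjugates $x$ to $xz$, so $C\zs(xz)\leq Q$. By Lemmas \ref{thompson} and \ref{core}, $z^G\subseteq Q\la z\ra$, a contradiction.

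\step{c}{The case $|E|\geq8$.}
For a hyperplane $E_0$ of $E$, the group $C\zs(E_0)$ is abelian and inverted by $E\setminus E_0$. These groups generate $G$. Each nontrivial one contains a nontrivial 2-torus by (a), and its involutions lie in $E$.

Suppose that no four-subgroup of $E$ lies in a 2-torus of $G$. Then $|E_0\cap G|=2$ whenever $C\zs(E_0)\neq1$, so $|E\cap G|\leq4$. If $E\cap G=\la z\ra$, then $z$ centralises $G$. Hence $E\cap G$ is a four-group, and its connected centraliser is trivial. Replace $E$ by a maximal elementary abelian subgroup of $G$ containing $E\cap G$. Either (b) applies, or now $|E\cap G|\geq8$.

We may therefore assume that a four-group $V\leq E$ lies in a 2-torus. Let $T$ be an $E$-invariant maximal 2-torus of $C\zs(V)$. A subtorus $S$ of corank one contains an involution $v\in V$. By (a), $C\zs(v)$ is reductive, and so is $C(S)$. \done

\section{Pr\"ufer 2-rank one}

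We use the geometry of points, lines and planes on $G$ studied by Deloro and Wiscons \cite{DW}, which has its roots in work of Bachmann and Nesin; compare also \cite{Fr2}. Step (a) below is essentially in \cite{DW}. We then take the set of involutions as the plane at infinity and add points by the parallelogram law.

\begin{proposition}\label{rankone}
Case (I) does not occur.
\end{proposition}

\proof Let $I$ be the set of involutions; it is one conjugacy class. For $i\in I$ let $\Theta_i=C\zs(i)$, and let $i^\perp$ be the set of involutions other than $i$ that commute with $i$. Then $\Theta_i$ is abelian, $i$ is its only involution, and $i^\perp$ is the other coset of $\Theta_i$ in $C(i)$. Its elements invert $\Theta_i$. Put $c=\rk\Theta_i$.

Call $g$ {\it regular} if $g^2\neq1$ and $d(g)$ contains an involution $\iota(g)$. Then $g\in\Theta_{\iota(g)}$, and the involutions inverting $g$ are those of $\iota(g)^\perp$. If $ij$ is regular, then $i^\perp\cap j^\perp=\{\iota(ij)\}$.

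\step{a}{The generic geometry.}
As $C(i)$ is not connected, Fact \ref{ftori}(v) shows that a generic pair of involutions lies in some $k^\perp$. Conversely, a generic pair in $k^\perp$ has regular product and determines $k$. So $\rk I=2c$ and $\rk G=3c$, and generic pairs of involutions have regular product. For generic $k$, a generic element of $\Theta_k$ is generic in $G$.

A {\it path} is a sequence $i_0,i_1,\dots,i_n$ with $i_{l+1}\in i_l^\perp$. The paths of length $n$ form a set of rank $(n+2)c$ and degree 1. By counting ranks we get:
\begin{quote}
$(**)$ Let $u,m\in I$ be independent and generic, and let $j$ be generic in $u^\perp$. Then there is a unique path $u,j,j',m$, and it is generic. So $j'$ is generic in $m^\perp$ and determines $j$, over $u,m$.
\end{quote}
{\it Lines} are the cosets $g\Theta_i$, and {\it planes} are the sets $aI$. Note that $g\in aI$ if and only if $a\in gI$. If $g^{-1}h$ is regular, then $g$ and $h$ lie on a unique line. Every plane $aI$ through them contains this line, because $a^{-1}g$ and $a^{-1}h$ lie in $\iota(g^{-1}h)^\perp$.

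If $x,y$ are independent and generic, the only plane through $1,x,y$ is $kI$, where $k=\iota(\iota(x)\iota(y))$. By ranks, $x$ and $y$ are independent generic points of $kI$ over $k$. After translation, three independent generic points lie on a unique plane. Dually, three independent generic planes have a unique common point.

\step{b}{Addition.}
Let $x,y,k$ be as above, and put $u=\iota(x)$, $v=\iota(y)$. By $(**)$ there are generic paths $u,kx,e,kv$ and $v,ky,e',ku$. The involutions $e,e'$ are independent and generic. Define $s=x+y$ by $ks=\iota(ee')$. This is symmetric in $x$ and $y$. The point $s$ lies on the line $ke^\perp$ through $x$ and $v$, and on the line through $y$ and $u$.

The path $kv,e,ks,e',ku$ has rank $6c$, so it is generic. Hence $ks$ is generic in $e^\perp$ over $u,v,x$. From $k,x,s$ we now recover $e=\iota(kx\cdot ks)$, then $kv=\iota(ek)$, then $e'$, and then $y$. So $(k,x,s)$ has rank $6c$ and has the type of $(k,x,y)$. Thus $x$ and $s$ are independent and generic, they determine $y$, and $\iota(s)\in k^\perp$.

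Let $x,y,z$ be independent and generic, with $t=\iota(z)$ and $m=\iota(vt)$. The planes through $v$ and $t$ are the $aI$ with $a\in\Theta_m$. With $l=\iota(um)$, we have $x\in aI$ if and only if $u,lx,la,m$ is a path. By $(**)$ there is a unique plane $P_x=a_xI$ through $x,v,t$. Over $u,v,t$, the element $a_x$ is generic in $\Theta_m$ and determines $x$. Define $P_y$ and $P_z$ in the same way. The triple $\iota(vt),\iota(ut),\iota(uv)$ determines $u,v,t$, so it is generic. Hence the three planes are independent and generic.

The point $s=x+y$ lies on $P_x$ and $P_y$. So does $s+z$, which is on the line through $s$ and $t$. Also $\iota(s)$ lies on the line $k^\perp$ through $u$ and $v$, so $s+z\in P_z$. Thus $(x+y)+z$ is the common point of the three planes. It is symmetric in $x,y,z$, so $+$ is generically associative. Since $x+y+z$ is generic over $v,t$, it determines $P_x$ over $v,t$. So it determines $x,y,z$ over $u,v,t$.

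By the Weil--Hrushovski group chunk theorem \cite{Po1}, the generic type of $G$ with the operation $+$ is the generic type of a connected abelian group $\fg$. The construction uses no parameters and only the group law. So $G$ acts on $\fg$, compatibly with conjugation on all generic elements.

\step{c}{Scalars.}
The generic type of $kI$ is closed under $+$, so it is the generic type of a connected subgroup $\fp_k\leq\fg$ of rank $2c$. Let $k'=\iota(ut)$. The element $x+y+z\in\fp_k+\fp_{k'}$ is generic over $u,v,t$. So $\fp_k\cap\fp_{k'}$ has rank $c$. It contains $x$, so the generic type of $\Theta_u$ is generic in a coset of a connected subgroup $\fl(x)$ of rank $c$.

As $x+y+z$ determines its summands over $u,v,t$, we have $\fg=\fl(x)\oplus\fl(y)\oplus\fl(z)$. Hence $\fp_k=\fl(x)\oplus\fl(y)$ and $x\in\fp_k\cap\fp_{k'}=\fl(x)$. The subgroup $\fl(x+y)\leq\fp_k$ meets $\fl(x)$ and $\fl(y)$ trivially. So it is the graph of an isomorphism $\tau_{x,y}:\fl(x)\to\fl(y)$ taking $x$ to $y$. Since $\fl(x+y+z)$ lies in $\fl(x+y)\oplus\fl(z)$ and in $\fl(x+z)\oplus\fl(y)$, we have
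\[\tau_{x,y+z}=\tau_{x,y}+\tau_{x,z}.\]
For $x'\in\fl(x)$, the map $y\mapsto\tau_{x,y}(x')$ therefore extends to an endomorphism $h_{x,x'}$ of $\fg$. These endomorphisms form a connected additive group $R_x$ of rank $c$.

Let $R$ be the ring of definable endomorphisms $h$ with $h(y)\in\fl(y)$ for generic $y$. If $x$ is generic over $h\in R$, then $h=h_{x,h(x)}$. So $R_x=R_y$ for independent $x,y$, and $R=R_x$ is definable and connected. The group $\Theta_u$ fixes $\fl(x)$ pointwise, so it centralises $R$. By simplicity $G$ centralises $R$.

The radical $J$ of a ring of finite Morley rank is nilpotent, and $R/J$ is a product of matrix rings over fields \cite{BR,BN}. Here these fields are infinite. So each $J^n\fg/J^{n+1}\fg$ is a sum of finite-dimensional vector spaces on which $G$ acts linearly. As $G$ is not nilpotent, one of these actions is nontrivial. By Fact \ref{ftame}(iii), $G$ is algebraic. \done

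\section{Root subgroups}

We are now in case (II). The group $H=C(T)$ is abelian, and its nontrivial connected subgroups contain involutions. For $S$ of corank one, $C(S)$ is $H$ or $HL$ with $L\cong{\rm (P)}\SL_2(K)$. We call these groups $L$ the {\it components}. The two $H$-invariant maximal unipotent subgroups of $L$ are {\it opposite root subgroups}. The group $H$ acts on each of them through a {\it root} $H\to K^*$, transitively on the nontrivial elements.

Each component gives a reflection $s_L$ of $T$, which centralises $S$ and inverts $T\cap L$. Distinct components give distinct reflections. They generate a finite reflection group $W_0\leq\GL_r(\mathbb Z_2)$. From now on, signalizer means $H$-signalizer.

\begin{lemma}\label{roots}
A connected $H$-invariant subgroup $Y$ is generated by $(Y\cap H)\zs$ and the root subgroups it contains.
\end{lemma}

\proof If $T/C_T(Y)$ contains a four-group, use Proposition \ref{gen} and induction. Otherwise $Y$ lies in some $C(S)$, where the claim is clear. \done

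So a signalizer is generated by root subgroups, no two of them opposite. If it is nontrivial, it has a root subgroup in its centre.

Call a connected subgroup $M\geq H$ {\it symmetric} if it contains the opposite of each of its root subgroups. Connected centralisers of subsets of $H$ are symmetric. We say that $M$ has {\it type $m$} if the reflections of its components generate a dihedral group of order $2m$. Then $m\in\{2,3,4,6\}$, and $M$ has $m$ components. We say that $M$ is {\it split} if its root subgroups can be labelled, equivariantly for this dihedral group, by a root system of rank 2, so that the positive ones generate a signalizer.

If $M$ has type $m$, then $M/Z(M)$ is centreless of Pr\"ufer rank 2. Two roots whose reflections generate the dihedral group identify the image of $H$ with some $K_1^*\times K_2^*$, and this is the hull of its 2-torus. Commutation of components or of root subgroups lifts from $M/Z(M)$ to $M$, and so does splitness. In the next three proofs we therefore work inside $M/Z(M)$ and keep the notation. We put $\Omega=\Omega(T)$.

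\begin{lemma}\label{two}
The two components of a group $M$ of type 2 commute.
\end{lemma}

\proof Let $v_1$ and $v_2$ be the involutions of $T\cap L_2$ and $T\cap L_1$. These tori centralise $L_1$ and $L_2$ respectively. As there is no centre, $L_2\cong\PSL_2$, $C\zs(v_i)=HL_i$ and $C\zs(v_1v_2)=H$. Let $g\in L_2$ have order 3 and normalise a four-subgroup of $L_2$ containing $v_1$. Then $\Omega$ centralises $v_1^g$, so it normalises $L_1^g$. It centralises $T\cap L_1\leq L_1^g$, so some involution of $\Omega$ centralises $L_1^g$. Hence $L_1^g=L_1$. Thus $L_2=\la H\cap L_2,g\ra$ normalises $L_1$. It centralises $L_1$ because $T\cap L_2$ does. \done

\begin{proposition}\label{four}
A group $M$ of type 4 is split.
\end{proposition}

\proof In a suitable basis of $T$, the reflections are the sign changes and the signed transpositions. Let $L,L^*$ be the components of the sign changes, and $L_1,L_2$ the other two. The involution $z$ fixed by all reflections centralises $L_1$ and $L_2$. It is not central, so $C\zs(z)$ has type 2 and $[L_1,L_2]=1$. The involution $t$ of $T\cap L$ centralises $L^*$. It does not centralise $L$, since $z$ would then be central. So $L\cong\PSL_2$ and $C\zs(t)=HL^*$. The torus $D=H\cap L$ is central in $C\zs(t)$.

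Let $n=t^g$, with $g\in L$, be an involution inverting $D$. Let $U$ be a root subgroup of $L_1$. Then $A=UU^n$ is abelian and $H$-invariant. Its subgroup $Q_0=\{uu^n\mid u\in U\}$ lies in $C\zs(n)$, so $D^g$ centralises $Q_0$. Hence $Q_0$ commutes with $Q_0^l$ for all $l$ in $D^gDD^g$, which is generic in $L$. By Lemma \ref{core}, $Q=\la Q_0^L\ra$ is abelian.

As $D$ acts on $U$ and $U^n$ by inverse characters, $Q$ contains $A$. So $Q=\la A^L\ra$ is a signalizer normalised by $L$. It contains $Q_0^{g^{-1}}\leq C\zs(t)$, hence a root subgroup of $L^*$. Label that subgroup by the root lying between those of $U$ and $U^n$. Then $Q$ and a root subgroup of $L$ generate the required signalizer. \done

\begin{proposition}\label{three}
Let $M$ have type 3, and suppose that an involutive automorphism $w$ of $M/Z(M)$ inverts the image of $T$. Then $M/Z(M)\cong\PSL_3(K)$, and $M$ is split.
\end{proposition}

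\proof By Lemma \ref{roots}, $M$ is simple modulo its centre, which we have factored out. The involutions $v_1,v_2,v_3$ of $\Omega$ are conjugate. We have $C\zs(v_i)=HL_i$, where $L_i\cong\SL_2(K)$ has centre $\la v_i\ra$. Put $f=\rk K$.

\step{a}{$Y=C(w)$ is isomorphic to $\PSL_2(K')$, and $C(v_i)$ is connected.}
The automorphism $w$ inverts $H$. So $R_i=C\zs_{HL_i}(w)$ is a maximal torus of $L_i$, and it contains $v_i$. The centraliser of $\Omega$ in $Y\zs$ is finite, so $Y\zs$ is a $K$-group by minimality of $G$. By Proposition \ref{gen}, $O(Y\zs)=1$. As $Y\zs$ has Pr\"ufer rank 1 and contains $\Omega$, it is $\PSL_2(K')$, with maximal tori $R_i$. In particular $\rk K'=f$, and $w$ is not inner.

The Weyl group normalises $S_3$, so it is $S_3$ or $S_3\times\{\pm1\}$. In the second case all elements inducing $-1$ have the same square. It lies in $\Omega$ and is fixed by $S_3$, so it is trivial. This would give an inner choice of $w$. So the Weyl group is $S_3$, $C(v_i)=HL_i$ and $C(\Omega)=H$. Hence $Y\zs$ has trivial centraliser, and $Y=Y\zs$.

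\step{b}{The generic projective plane.}
Let $X$ be the class of involutions of $M$. For $j\in X$ let the {\it line} $j^\perp$ be the set of noncentral involutions of $C(j)$. An element $x\in j^\perp$ acts on the subgroup $L_j\cong\SL_2(K)$ of $C(j)$ as $1-2P_x$. Using the $L_j$-conjugacy of these involutions, we identify $j^\perp$ with the set of idempotent $2\times2$ matrices $P_x$ of rank one. It has rank $2f$.

Every $j\in X$ commutes with an involution $y\in d(jw)$. This $y$ is $Y$-conjugate to $w$, $v_1$ or $wv_1$, and $wv_1$ is $T$-conjugate to $w$. So the possible $y$ form a set of rank $2f$, and each commutes with a subset of $X$ of rank $2f$. Hence $\rk X\leq4f$. For generic $x,x'\in j^\perp$, the only involution of $d(xx')$ is $j$. These pairs therefore form a set of rank $\rk X+4f$. So $\rk X=4f$, and a generic pair $x,x'$ lies on a unique line $j^\perp$. Put
\[p(x,x')=\tr(P_xP_{x'})=\tfrac14(\tr(xx')+2)\in K,\]
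where $xx'$ is regarded as an element of $L_j$. This is well defined and invariant under conjugation, since $C(j)$ induces inner automorphisms on $L_j$.

\step{c}{A theorem of Pythagoras.}
Let $x,b$ be a generic pair on the line $k^\perp$, and call $h=kb$ the {\it foot} of $x$ on $b^\perp$. Let $y$ be generic in $b^\perp$. After conjugation $(h,k,b)=(v_1,v_2,v_3)$. The roots of $L_2$ and $L_3$ are independent on $H$. So after a further conjugation by $H$ we have $x\in h^{R_2}$ and $y\in h^{R_3}$, and all these involutions lie in $Y\cong\SO_3(K')$.

For involutions of $Y$, let $p'\in K'$ be the squared cosine of the angle between their axes. Then $p'(x,y)=p'(x,h)p'(h,y)$. Generically, both $p$ and $p'$ classify the product of two such involutions, conjugated into $R_1$, up to inversion. So they correspond under a generic bijection $K'\to K$. Transport the multiplication of $K'$ to a generic operation $*$ on $K$. We obtain
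\begin{equation}\label{pyth}
p(x,y)=p(x,h)*p(h,y).
\end{equation}

\step{d}{The translations of $*$ are generically affine maps of $K$.}
Fix $o\in X$. Take generic $a,b\in o^\perp$, then generic $x\in a^\perp$ and $y\in b^\perp$. Then $(x,b)$ and $(y,a)$ are generic pairs. Let $h$ be the foot of $x$ on $b^\perp$, and $h'$ the foot of $y$ on $a^\perp$. Put $\rho=p(x,h)$ and $\rho'=p(y,h')$. For generic $g$ in the central torus of $C(o)$, equation (\ref{pyth}) gives
\[\rho*p(h,y^g)=p(x,y^g)=p(x^{g^{-1}},y)=\rho'*p(h',x^{g^{-1}}).\]
As $a$ and $b$ are conjugate in $C(o)$, the element $g$ acts on $L_a$ and $L_b$ by the same root value $\lambda$. Both $q=p(h,y^g)$ and $q'=p(h',x^{g^{-1}})$ have the form $A+B\lambda+C\lambda^{-1}$ with $BC\neq0$. By the displayed equation they have the same generic fibres, so the ratio $C/B$ is the same for both. Thus $q'$ is an affine function of $q$. That is, the $*$-translation by the quotient of $\rho$ by $\rho'$ is generically affine.

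Now $\rho=1-p(x,b)$ is not algebraic over $o,a,b,y$, by (\ref{pyth}) applied to $b$ and $a^\perp$. So the definable subgroup of $K'^*$ consisting of the generically affine translations is infinite. As $K'$ is not bad, it is $K'^*$.

\step{e}{Linearity.}
By (c) and (d), for $x\in X$ the restriction of $p(x,\cdot)$ to a generic line is generically a linear function of $P_y$. Let $\cal F$ be the $K$-span of the generic germs of the functions $p(x,\cdot)$ on $X$.

Take finitely many of these functions, and four lines that are independent and generic over them. Suppose a linear combination vanishes generically on the four lines. A further generic line meets them in four independent generic points, whose idempotents span the $2\times2$ matrices. So the combination vanishes generically on that line, and hence on $X$. Therefore $\dim{\cal F}\leq16$. The action of $M$ on $\cal F$ is definable and nontrivial, so Fact \ref{ftame}(iii) applies. \done

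\begin{lemma}\label{athree}
Let $M$ be symmetric, with reflection group of type $A_3$. Then its symmetric subgroups of type 3 are split.
\end{lemma}

\proof We work in $M$, with the usual notation $L_{ij}$, $U_{ij}$, $\alpha_{ij}$, $\alpha_{ij}^\vee$, transported from $L_{12}$ by conjugation. Orthogonal components commute by Lemma \ref{two}. The relation $\alpha_{12}^\vee\alpha_{23}^\vee\alpha_{31}^\vee=1$ holds on the 2-torsion of $K^*$, hence on $K^*$. Together with $s_\alpha(h)=h\alpha^\vee(\alpha(h))^{-1}$, it shows that the Cartan integers are the usual ones.

Put $L=L_{12}L_{34}$ and $D=\{\alpha_{12}^\vee(\lambda)\alpha_{34}^\vee(\lambda)\mid\lambda\in K^*\}$. Let $t\in D$ be given by $\lambda=\sqrt{-1}$. Then $C\zs(t)=HL_{13}L_{24}$, and $D$ is central in it. There is $g\in L$ such that $n=t^g$ induces $(12)(34)$ on $T$, and $n^2=t^2$. The group $Q_0=\{uu^n\mid u\in U_{13}\}$ lies in $C\zs(t)$ and in $C\zs(n)$. So it is centralised by $N=\la D,D^g\ra$.

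The group $N$ projects onto both factors of $L/Z(L)$, so its image is everything or the graph of an isomorphism. In both cases $N(H\cap L)N$ is generic in $L$. As in Proposition \ref{four}, $\la Q_0^L\ra$ is abelian and contains $U_{13}$. Hence $[U_{13},U_{14}]=1$. By symmetry $U_{ij}$ commutes with $U_{ik}$ and $U_{kj}$.

Now $U_{12}$ is normalised by a Borel subgroup of $L_{23}$ and commutes with its conjugate $U_{13}$. So $\la U_{12}^{L_{23}}\ra$ is an abelian signalizer, normalised by $U_{23}$. \done

\section{The Weyl group of order twelve}

In this section $r=2$ and $G$ has type 6. Then $W_0$ is the full Weyl group, and it is transitive on the involutions $v_1,v_2,v_3$ of $\Omega=\Omega(T)$. The root subgroups fall into two classes of six. By Lemma \ref{two}, $C(v_i)$ is the central product of two orthogonal components, one from each class. Both are of type $\SL_2$ with centre $\la v_i\ra$, and the other two involutions invert their root subgroups. Roots give isogenies between the multiplicative groups of the fields, so these have a common rank $f$, and $\rk H=2f$.

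Write $z=v_1$ and $C(z)=L_\alpha L_\beta$, with root subgroups $U_{\pm\alpha}$ and $U_{\pm\beta}$.

\begin{lemma}\label{local}
Let $D\geq U_\alpha$ be a signalizer, and let $N$ be connected with $HD\leq N\leq N(D)$. If the Weyl group of $N$ lies in $\la s_\beta\ra$, then $N$ is a $K$-group.
\end{lemma}

\proof Take a counterexample with $Y=N/D$ of minimal rank, and work in $Y$. Then $O(Y)=1$, and proper connected subgroups containing $H$ are $K$-groups. The Weyl group is nontrivial exactly when $L=L_\beta$ lies in $N$. The groups $C_i=C_Y(v_i)$ are connected. We have $C_i=HQ_i$, where $Q_i$ is a product of at most two commuting root subgroups, except that $C_1=HL$ if $L\leq N$. Put $e_i=\rk Q_i$.

\step{a}{Preliminary remarks.}
Let $\{i,j,k\}=\{1,2,3\}$, where $v_i$ is fixed by the Weyl group. Then $v_i$ commutes with no other conjugate of itself. A conjugate $v'$ of $v_i$ commutes with an involution of $d(v'v_j)$, and this involution is $Q_j$-conjugate to an element of $\Omega$. Considering the three possibilities gives
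\begin{equation}\label{fact}
v_i^Y=v_i^{Q_kQ_j}.
\end{equation}
It follows that $\la H,Q_j,Q_k\ra=Y$. For otherwise $[Y,v_i]$ would be a normal subgroup of a $K$-group, and $C_i$ covers $Y/[Y,v_i]$. In particular $Q_j$ and $Q_k$ are nontrivial and lie in no common signalizer.

For any $i\neq j$ for which $Q_i$ and $Q_j$ are defined, let
\[\Sigma_{ij}=\{s^q\mid s\in Q_j,\ q\in Q_i\}\subseteq v_iv_i^Y.\]
If $s^q\in Q_j$, then $s$ commutes with $v_j$ and $v_j^{q^{-1}}$, hence with $q$. So for generic $s\in Q_j$,
\begin{equation}\label{sigma}
\rk\Sigma_{ij}=e_i+e_j-\rk C_{Q_i}(s).
\end{equation}
If $e_j=2f$, then $C\zs(s)$ is nilpotent. Indeed, a nontrivial $\Omega$-invariant 2-torus in it would contain $v_j$ and lie in $HQ_j$, whereas $C_H(s)$ is finite. Finally, let $u$ be a nontrivial element of a root subgroup outside $C_i$. Then $\rk C_{Q_i}(u)$ is a multiple of $f$, because $C\zs_H(u)$ is transitive on the nontrivial elements of each root subgroup of $Q_i$.

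\step{b}{The Weyl group is not trivial.}
Suppose it is. Then proper connected subgroups containing $H$ are solvable, so Lemma \ref{uniq} applies. By (a), the $Q_i$ are maximal signalizers. If $e_j=2f$, the normaliser condition gives $C\zs(s)=Q_j$ for generic $s\in Q_j$.

As $U_\alpha\leq D$, we have $e_1=f$. If $e_2=e_3=2f$, then $\rk\Sigma_{23}=4f$, whereas $\rk v_2^Y\leq3f$ by (\ref{fact}). So we can choose indices with $e_j=e_k=f$. Then $\rk v_i^Y\leq2f$. Since $Q_i$ centralises neither $Q_j$ nor $Q_k$, both $\Sigma_{ij}$ and $\Sigma_{ik}$ have rank at least $2f$. So they meet generically, and there are $1\neq s\in Q_j$ and $q\in Q_i$ with $s^q\in Q_k$. Then $s$ commutes with $v_jv_k^{q^{-1}}=v_iq^{-2}$, whose hull contains $v_i$. But $v_i$ inverts $s$.

\medskip
So $C_1=HL$ and $e_2=e_3=e$. Two generic $C_1$-conjugates of $v_2$ have $z$ as the only involution in the hull of their product. The conjugates of such pairs form a set of rank $\rk z^Y+4f$. On the other hand $\rk v_2^Y=2f+\rk z^Y-e$, and $\rk z^Y\leq2e$. So these pairs are generic in $v_2^Y\times v_2^Y$, and $\rk z^Y=2e$.

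\step{c}{For generic $s\in Q_2$ and $c\in C_1$, the element $s^c$ is not generic in $zz^Y$.}
We adapt an argument about generic projective planes from \cite{Fr2,CT}. Suppose $s^c$ is generic. Then the type $\pi$ of a generic conjugate of $s$ is the type of a product of two independent generic conjugates of $z$. Let $(s',v')$ and $(s'',v'')$ be independent generic conjugates of $(s,v_2)$, with $s$ chosen independently for each. Then $v'$ and $v''$ commute with a conjugate $z'$ of $z$, and are independent and generic over it in $C(z')$. So $s'$ and $s''$ are independent generic elements of $z'z^Y$. Thus $s'^{-1}s''=(z's')(z's'')$ has type $\pi$. Hence $\pi$ is the generic type of a connected normal subgroup. As $d(s)$ has no involution, Fact \ref{ftori}(iii) gives $O(Y)\neq1$, a contradiction.

\step{d}{The remaining case.}
The group $C\zs_L(s)$ is normalised by $v_2$ and does not contain $z$. So it lies in a root subgroup, say $U_\beta$. If $s^c\in Q_2$, then $s$ commutes with $v_2^{c^{-1}}$. So the set of all $s^c$ has rank at least $e+2f-\rk C_L(s)$. By (c) we get $e=2f$ and $C\zs_L(s)\neq1$. Then for $1\neq u\in U_\beta$ the group $C_{Q_2}(u)$ has rank greater than $f$. By (a), $U_\beta$ centralises $Q_2$. Hence $U_{-\beta}$ centralises $Q_3$.

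A generic element of $v_2v_2^Y$ has an involution in its hull, so $\rk\Sigma_{23}<4f$. By (\ref{sigma}), for generic $s\in Q_3$ the nilpotent group $C\zs(s)$ is larger than $Q_3U_{-\beta}$. The connected normaliser of $Q_3U_{-\beta}$ is solvable. So there is a signalizer $P=Q_3U_{-\beta}A$, where $A$ is one of the two root subgroups of $Q_2$.

Let $n\in L$ represent $s_\beta$, and put $A'=A^n\leq Q_3$. The group $(P\cap P^n)\zs$ contains $A$ and $A'$ and is inverted by $z$, so $[A,A']=1$. As $A$ is normalised by a Borel subgroup of $L$, the group $\la A^L\ra$ is abelian. By (a) it equals $AA'$. The subgroup $AA'U_{-\beta}$ is normal in $P$, by the normaliser condition. By (\ref{fact}), $Y=Q_2Q_3C_1$. So all conjugates of $A$ lie in the group $C_1AA'$. Then $AA'$ is normal in the normal closure of $A$, contrary to $O(Y)=1$. \done

The next lemma excludes the small unipotent subgroups met in \cite{BC3}.

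\begin{lemma}\label{commute}
There are two distinct root subgroups which commute and whose components are not orthogonal.
\end{lemma}

\proof Let $w\in L_\alpha L_\beta$ be an involution inverting $H$. Suppose first that $H$ has 3-torsion. Then we can find $t\in H$ of order 3 which is fixed by the reflections of one class and inverted by those of the other. So $C\zs(t)$ has type 3 and is normalised by $w$, and Proposition \ref{three} applies.

We may thus assume that the fields have characteristic 3 and that the lemma fails. Then $U=U_\alpha U_\beta$ is a maximal signalizer. By Lemma \ref{local} and the Frattini argument, $N(U)=HU$.

\step{a}{Each element of order 7 lies in a conjugate of $H$.}
By Fact \ref{ftori}(iii) it suffices to exclude a maximal unipotent 7-subgroup $Q\neq1$. If $N\zs(Q)$ had no involutions, it would be a Carter subgroup, contrary to Fact \ref{ftame}(ii). So it contains a nontrivial connected subgroup of a conjugate of $H$. Every such subgroup maps onto some $K^*$, so it contains a nontrivial 7-torus and an involution. The 7-torus centralises $Q$, and hence so does an involution in its hull. But $C(z)$ has no unipotent 7-subgroup.

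\step{b}{A Frobenius group of order 21.}
The group $A=\Omega\times\la w\ra$ is self-centralising. Since $C(z)$ is connected, every four-subgroup $V$ of $A$ lies in a maximal 2-torus, and $A\setminus V$ inverts that torus. Its elements of order 4 induce the transvections of $A$ with axis $V$. So $N(A)/A\cong\GL_3(2)$, and $N(A)$ contains a nonabelian group $\la\tau,\sigma\ra$ with $\tau^7=\sigma^3=1$.

We may assume that $\sigma$ fixes $z\in A$. It acts nontrivially on $A/\la z\ra$, which embeds in both factors of $C(z)/\la z\ra$. So both its coordinates are nontrivial and unipotent. Conjugating $A$, $\tau$ and $\sigma$ in $C(z)$, we may assume $\sigma\in U$. Then $C(z)\cap C(\sigma)=U\la z\ra$. The group $C\zs(\sigma)$ is $\Omega$-invariant. A nontrivial $\Omega$-invariant 2-torus in it would contain $z$, so there is none, and $C\zs(\sigma)$ is nilpotent. From $N(U)=HU$ we get $C\zs(\sigma)=U$ and $C(\sigma)=U\la z\ra$.

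By (a), $\tau$ lies in a conjugate $H'$ of $H$. It is fixed by no nontrivial rotation in the Weyl group, so $C\zs(\tau)$ has at most one component. If it had one, $\sigma$ would centralise the 2-torus of Pr\"ufer rank 1 in its centre. So $C\zs(\tau)=H'$. Thus $\sigma$ normalises $H'$, and $[H',\sigma]=H'$. It therefore fixes an element of the coset of involutions inverting $H'$. That involution must be $z$. So $z$ inverts $\tau$, which is impossible since $\tau$ normalises $A$. \done

\begin{proposition}\label{six}
$G$ is split.
\end{proposition}

\proof By Lemma \ref{local}, $N\zs(U_\alpha)=Q_\alpha HL_\beta$, where $Q_\alpha$ is a normal signalizer with $U_\alpha$ in its centre. Its other root subgroups come in pairs exchanged by $s_\beta$, at most one pair from each class. The quotient $Q_\alpha/U_\alpha$ is inverted by $z$, so it is abelian.

Call a commutation as in Lemma \ref{commute} {\it pure} if the two root subgroups are in the same class, and {\it mixed} otherwise. Both kinds occur. To see this, choose $\alpha$ with $Q_\alpha\neq U_\alpha$. If $Q_\alpha$ contains two pairs, we are done. If it contains one, then $U_\beta$ centralises a member $U_\gamma$ of this pair modulo $U_\alpha$. Commutation with an element of $U_\beta$ is a homomorphism $U_\gamma\to U_\alpha$ which commutes with $z$, so it is trivial. The commutations of $U_\gamma$ with $U_\alpha$ and with $U_\beta$ are of different kinds.

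A mixed commutation involves both classes. So if $\alpha$ is in a class with a pure commutation, then $Q_\alpha$ contains two pairs. Suppose the pair in the class of $\alpha$ makes angles of $60$ degrees with $\alpha$. Label the other class so that its pair makes angles of $30$ degrees with $\alpha$. Then $Q_\alpha U_\beta$ shows that $G$ is split.

Otherwise the angles are $120$ degrees. Then this pair and $U_\alpha$ generate a normal subgroup $D$ of $Q_\alpha$, which is invariant under the reflections in the class of $\beta$. So $N\zs(D)$ contains all root subgroups of that class. Together with $H$ they generate a $w$-invariant subgroup of $N\zs(D)$, which must have type 3. By Proposition \ref{three}, the class of $\beta$ has a pure commutation at $60$ degrees. We exchange $\alpha$ and $\beta$. \done

\section{Proof of the theorem}\label{sec:proof}

We return to arbitrary $r\geq2$. By Lemma \ref{roots}, $G$ is generated by $H$ and the components.

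\step{a}{$W_0$ is an irreducible Weyl group of rank $r$.}
A subtorus fixed by $W_0$ is central, hence trivial. Components belonging to different irreducible factors of $W_0$ commute by Lemma \ref{two}. So $W_0$ is irreducible. By \cite{CE}, an irreducible reflection group over $\mathbb Q_2$ is a Weyl group or the group $G_{24}$, which has rank 3 and elements of order 7.

We exclude $G_{24}$ by using odd primes, as in \cite{BB}. The group $d(T)$ is a product of $r$ tori $H\cap L$. For large primes $\ell$ it is the hull of its $\ell$-torus, so $W_0$ embeds in $\GL_r(\mathbb Z_\ell)$. But $\GL_3(\mathbb Z_\ell)$ has no element of order 7 if $\ell\equiv3\pmod7$.

\medskip
Label the root subgroups $U_\alpha$ equivariantly by a root system $\Phi$ of $W_0$. There is one choice of sign for each orbit of roots. The intersection of $\Phi$ with a plane spanned by two roots corresponds to the centraliser $M$ of a subtorus of corank two.

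\step{b}{Every such $M$ is split.}
Types 2, 4 and 6 are covered by Lemma \ref{two} and Propositions \ref{four} and \ref{six}. Let $M$ have type 3.

If $r=2$, then $E$ contains $\Omega(T)$. The automorphisms of $T$ induced by $N_{GE}(T)$ which are trivial on $\Omega(T)$ form a finite elementary abelian 2-group. It is normalised by an element of order 3, so it lies in $\{\pm1\}$. As $E$ does not centralise $T$, some involution of $E$ inverts $T$. So Proposition \ref{three} applies.

If $r\geq3$, then $M$ lies in the centraliser $M'$ of a subtorus of corank three, with reflection group of type $A_3$ or $B_3$. In the first case we use Lemma \ref{athree}. In the second, the elements of $M'/Z(M')$ that invert the image of $T$ all have the same square. This square has order at most 2 and is fixed by the reflection group, so it acts trivially on $M/Z(M)$. Again Proposition \ref{three} applies.

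\step{c}{$G$ is algebraic.}
The subsystems of type $B_2$ are conjugate. So we can choose the signs such that, in each $M$, every positive system generates a signalizer. Let $\beta\neq\pm\alpha$. The group $\la U_\alpha,U_\beta\ra$ lies in all those signalizers whose positive system contains $\alpha$ and $\beta$. It is nilpotent, so its derived subgroup contains neither $U_\alpha$ nor $U_\beta$. By Lemma \ref{roots},
\[[U_\alpha,U_\beta]\leq\la U_\gamma\mid\gamma=a\alpha+b\beta\in\Phi,\ a,b>0\ra.\]
It follows that the positive root subgroups generate a solvable group, which therefore contains no negative one. For $1\neq u\in U_\alpha$, the component of $\alpha$ contains an element of $U_{-\alpha}uU_{-\alpha}$ which permutes the root subgroups as $s_\alpha$ does.

These are the axioms of a root group datum. So $G$ has a definable spherical Moufang $BN$-pair of Tits rank $r\geq2$ with irreducible Weyl group \cite[Chapter 7]{AB}. An infinite simple group of finite Morley rank with such a $BN$-pair is algebraic \cite{KTV}. This contradiction proves Theorem \ref{ind}. \done

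\noindent{\it Proof of Theorem \ref{main}.} Clearly (ii) implies (iii). By Fact \ref{ftori}(iii) and Theorem \ref{ind}, (iii) implies (i). Conversely, let $G$ be algebraic. We regard it as an adjoint group; the characteristic is not 2, and its algebraic automorphisms are definable \cite{Po1}. No root vanishes on $\Omega(T)$, so $C\zs(\Omega(T))$ is a maximal torus. A Chevalley involution inverts this torus. Together with $\Omega(T)$ it generates a group as in (ii). \done

\section{Corollaries}

We say that two groups have the {\it same 2-fusion} if there is an isomorphism between their Sylow 2-subgroups under which conjugacy of finite subgroups in the one group corresponds to conjugacy in the other.

\begin{corollary}\label{fusion}
Let $G$ be a simple tame group with the same 2-fusion as an adjoint complex algebraic group of type $A_1$, $B_n$, $C_n$, $D_n$ ($n\geq3$), $G_2$, $F_4$, $E_7$ or $E_8$. Then $G$ is algebraic.
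\end{corollary}

\proof Each of these algebraic groups has an elementary abelian 2-subgroup with finite centraliser. In type $D_n$ take the image of the diagonal sign matrices of determinant 1. In the other types the Chevalley involution is inner. A finite 2-subgroup centralises a nontrivial 2-torus if and only if one of its conjugates in a given Sylow 2-subgroup $P$ has infinite centraliser in $P$. So $G$ satisfies (iii) of Theorem \ref{main}. \done

The next statement is an analogue of the Gorenstein--Walter theorem.

\begin{corollary}
A simple tame group of odd type and Pr\"ufer 2-rank 1 which contains a four-group is isomorphic to $\PSL_2(K)$.
\end{corollary}

\proof A nontrivial 2-torus centralised by the four-group would be maximal, and would contain it. So Theorem \ref{main} applies. \done

\begin{corollary}
Let $G$ be a simple tame group of odd type and Pr\"ufer 2-rank 2 with one class of involutions. If $G$ contains an elementary abelian subgroup $E$ of order 8, then $G\cong{\rm G}_2(K)$.
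\end{corollary}

\proof Suppose $E$ centralises a nontrivial 2-torus $S$. Let $T$ be an $E$-invariant maximal 2-torus of $C(S)$. Then $E$ contains $\Omega(T)$ and induces a reflection on $T$. But the Weyl group has an element of order 3, so only $\pm1$ can act trivially on $\Omega(T)$. Hence $G$ is algebraic by Theorem \ref{main}. Among the simple algebraic groups of Lie rank 2, only ${\rm G}_2$ satisfies the hypotheses. \done

\begin{corollary}
Conjecture \ref{tame} holds if and only if every simple tame group of odd type satisfies condition (iii) of Theorem \ref{main}. In any counterexample, minimal or not, every elementary abelian 2-subgroup centralises a nontrivial 2-torus.
\end{corollary}

\proof A counterexample has odd type by \cite{ABC,BBC}, so this follows from Theorem \ref{main}. \done

\end{document}
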